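# Functional equations for every reflection of an axiomatic multiple Dirichlet series, over every function field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawin proved that five axioms determine a unique multiple Dirichlet series over $\mathbb F_q(T)$. For odd $q$ we strengthen this theorem in three ways. First, the coefficients satisfy an explicit functional equation for every simple reflection, as Sawin and Whitehead conjectured. Second, they define series with all these functional equations over every function field with constant field $\mathbb F_q$. Third, for every arithmetic root system we obtain rationality, a characterization inside a single finite field, and an exponentially stronger fifth axiom.

## 1. Results

### 1.1 What was known

Let $q$ be odd, $\chi$ a character of $\mathbb F_q^\times$ of even order $n$, and $M$ a symmetric $r\times r$ matrix over $\mathbb Z/n$. (For odd order, replace $\chi$ by a square root of twice the order and $M$ by $2M$.) Write $(f/g)=\chi(\operatorname{Res}(f,g))$. For $d\in\mathbb Z^r$ put $|d|=\sum d_j$ and $P^d=(P^{d_1},\dots,P^{d_r})$.

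Let $\Lambda=\mathbb Z[\mathbb C^\times]$, with basis $\{\alpha\}$ and involution $\{\alpha\}^*=\{1/\bar\alpha\}$. An element $A=\sum c_j\{\alpha_j\}$ is determined by its values $A_e=\sum c_j\alpha_j^e$ at the *levels* $e\ge1$. Put $q=\{q\}$ and $\varepsilon=\{\chi(-1)\}$. In numerical formulas we evaluate at level 1 unless stated otherwise. Over $\mathbb F_{q^e}$ we use $\chi\circ\mathrm{Norm}$ and multiply all levels by $e$.

**Theorem** (Sawin [S, Theorem 1.1]). *There are unique coefficients $a_M(f)$, on $r$-tuples of monic polynomials, and integer combinations of Weil numbers $J(d)\in\Lambda$, such that over every $\mathbb F_{q^e}$:*

1. *$a_M(fg)=a_M(f)a_M(g)\prod_{j\le k}(f_j/g_k)^{M_{jk}}(g_j/f_k)^{M_{jk}}$ for coprime tuples;*
2. *$a_M(f)=1$ if $|\deg f|\le1$;*
3. *$a_M(P^d)=(P'/P)^{\sum M_{jj}d_j}J(d)_{\deg P}$ for primes $P$;*
4. *$\sum_{\deg f=d}a_M(f)=q^{|d|}J(d)^*$;*
5. *if $|d|\ge2$, every $\alpha$ in $J(d)$ has $|\alpha|<q^{(|d|-1)/2}$.*

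Let $Z_M=\sum a_M(f)x^{\deg f}$. A functional equation in $x_i$ was known in two cases:

- **Dirichlet type:** $M_{ii}=0$ (Hase-Liu [HL], Sawin–Whitehead [SW]).
- **Kubota type:** every $M_{ij}$, $j\ne i$, is a multiple of $M_{ii}+n/2$, and $q\equiv1\bmod4$ ([SW], extending [W]).

Sawin and Whitehead conjecture one for every simple reflection of Heckenberger's Weyl groupoid [SW, §1.3]. For finite groupoids in which all reflections have these two types, they prove that $Z_M$ is rational and is determined by its functional equations.

These results concern $\mathbb F_q(T)$. Over other function fields, constructions were known for special families, notably Weyl group series [CG] and the double series of [FF, FHL]. For recent work on Kac–Moody types see [PW].

### 1.2 A sixth property

Choose a bilinear form $B:\mathbb Z^r\times\mathbb Z^r\to\mathbb Z/n$ with $B_{jj}=M_{jj}+n/2$ and $B_{jk}+B_{kj}=M_{jk}$ for $j\ne k$. Fix a nontrivial additive character $\psi_0$ of $\mathbb F_q$. By Hasse–Davenport, the values of
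$$G(\nu)=-\Big\{-\sum_{u\ne0}\chi^\nu(u)\psi_0(u)\Big\}$$
are Gauss sums at every level.

Put $\gamma_j=G(B_{jj})/q$ if $B_{jj}\ne0$, and $\gamma_j=-\{q^{-1/2}\}$ otherwise. Normalize
$$h(d)=\rho(d)J(d),\qquad \rho(d)=\gamma^d\,\varepsilon^{\sum_{j>k}B_{jk}d_jd_k+\frac n2\sum_j\binom{d_j}2},$$
with $h=0$ outside $\mathbb N^r$.

If $B_{ii}=0$, the $i$th reflection exists only when $M_{ij}=0$ for all $j\ne i$. Then $Z_M$ is $1+qx_i$ times a series in the other variables, and the functional equation is trivial.

So fix $i$ with $b=B_{ii}\ne0$, of additive order $N$. Call $\nu\in\mathbb Z/n$ *typical* if $N\nu\ne0$.

- For typical $\nu$, put $m(\nu)=N-1$ and $\theta(\nu)=G(N\nu)G(b-\nu)/q$.
- Otherwise write $\nu=-b\,m(\nu)$ with $0\le m(\nu)<N$, and put $\theta(\nu)=1$.

With $m_j=m(M_{ij})$, Heckenberger's reflection [H] is $se_i=-e_i$, $se_j=e_j+m_je_i$. Primes denote the objects attached to $B'(d,e)=B(sd,se)$. Put $\kappa_i=1$ and, for $j\ne i$,
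$$\kappa_j=\varepsilon^{m_jB_{ji}}\gamma_j'/(\theta(M_{ij})\gamma_j).$$
Each $\kappa_j$ is $\{\alpha\}$ for some $|\alpha|=1$.

For $d\in\mathbb Z^r$ let $\nu(d)=B(d,e_i)+B(e_i,d)$, $m=m(\nu(d))$ and $l=N-1-m$. Define
$$c(d)=h(d)-\varepsilon^{l(b+B(d,e_i))}q^{-1}G(lb)\,h(d-le_i),$$
omitting the second term when $l=0$.

**Theorem A.** *For every $M$, every such $i$ and every $d\in\mathbb Z^r$,*
$$c'(sd-me_i)=\varepsilon^{mB(d,e_i)}\,\kappa^d\,\theta(\nu(d))\,c(d).\tag{6}$$

This is the local functional equation. By axiom 4, applying $*$ gives the functional equation for the coefficients of $Z_M$.

### 1.3 Arbitrary function fields

Let $K$ be a global function field with constant field $\mathbb F_q$. Fix a differential $\omega\ne0$ and a finite nonempty set $S$ of places containing its zeros and poles. With $\chi_v=\chi\circ\mathrm{Norm}$, put
$$(y,z)_v=\chi_v\big((-1)^{v(y)v(z)}y^{v(z)}z^{-v(y)}\big),\qquad (y,z)=\prod_v(y,z)_v.$$
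Let $\mathcal T$ be the central extension of $(\mathbb A^\times)^r$ by $\mu_n$ with
$$[t][t']=\prod_{j,k}(t_k,t'_j)^{B_{jk}}\,[tt'].$$
The map $t\mapsto[t]$ is a homomorphism on units and, by reciprocity, on $(K^\times)^r$. A function is *genuine* if $\zeta\in\mu_n$ acts on it by $\zeta$, and *antigenuine* if it acts by $\zeta^{-1}$.

For $v\notin S$ choose a uniformizer $\pi$ with $\operatorname{Res}_v(\omega/\pi)=1$. Let $H_v$ be the genuine function, right invariant under units, with $H_v([\pi^d])=h(d)_{\deg v}$. Put $H=\prod_{v\notin S}H_v$ and $U^S=\prod_{v\notin S}(O_v^\times)^r$.

Call an antigenuine $\varphi$ on $\mathcal T$ *automorphic* if it is left invariant under $(K^\times)^r$, and right invariant under an open subgroup containing $U^S$ and under $n_0$th powers for some multiple $n_0$ of $n$. Define
$$Z_B(\varphi,x)=\sum_{t\in(\mathbb A^{S,\times})^r/U^S}H([t])\varphi([t])x^{\deg t},\qquad \deg t=\sum_v v(t)\deg v.$$
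For $K=\mathbb F_q(T)$, $\omega=dT$ and $S=\{\infty\}$, the value of $\varphi$ on monic tuples can be any periodic function of the degree. By (5.1) below, this recovers $Z_M(\gamma x)$ and its subseries with congruence conditions on the degrees.

**Theorem B.** *Put $x'_i=1/x_i$ and $x'_j=\kappa_j^{-1}x_jx_i^{m_j}$ for $j\ne i$. For every $K$ and automorphic $\varphi$ there are finitely many rational functions $\Gamma_k$ and automorphic $\varphi_k$, given by (3.1), such that*
$$Z_B(\varphi,x)=\sum_k\Gamma_k(x_i)\,Z_{B'}(\varphi_k,x').$$
*The identity holds coefficientwise in the $x_j$, $j\ne i$. These coefficients are rational functions of $x_i$, with a common denominator up to powers of $x_i$.*

The case $K=\mathbb F_q(T)$ proves the Sawin–Whitehead conjecture.

### 1.4 Finite root systems

Iterating reflections produces bases $E$ of $\mathbb Z^r$. Their elements are the *roots*, and every root lies in $\pm\mathbb N^r$ [H]. Assume $B(\beta,\beta)\ne0$ for every root, so that one can always reflect. Let $N_\beta$ be the order of $B(\beta,\beta)$, and let $h_E$ be attached to the matrix of $B$ in the basis $E$. Up to the trivial factors in §1.2, finiteness of the set of roots is Heckenberger's condition for an arithmetic root system.

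**Theorem C.** *Under this assumption, $Z_M$ is rational if and only if there are finitely many roots. In that case:*

- *(i) Every $Z_B(\varphi,x)$, over every $K$, is rational.*
- *(ii) At any one fixed level, the values of the $h_E$ are the only solution of (6), for all $E$ and $i$, that is supported on $\mathbb N^r$ and has $h_E(0)=1$.*
- *(iii) Every $\alpha$ in $J(d)$ is, up to sign, a product of integer powers of $q$ and of Gauss sums.*
- *(iv) Every such $\alpha$ satisfies $|\alpha|\le Cq^{(1/2-\delta)|d|}$, where $1/\delta=\max_{\beta>0}N_\beta|\beta|$ and $C$ is independent of $d$.*

Part (ii) replaces axioms 4 and 5, which involve all extensions of $\mathbb F_q$, by a condition in one field. Part (iv) replaces the constant saving in axiom 5 by an exponential one.

For example, take $6\mid n$, $3k\ne0$ and $M=\begin{pmatrix}5n/6&-k\\-k&k+n/2\end{pmatrix}$. There are four positive roots, and the first reflection has neither Dirichlet nor Kubota type.

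We do not treat number fields, even $q$, or meromorphic continuation when there are infinitely many roots.

**Sources of the method.** The induction by weights comes from [DP, W, SW]. The use of metaplectic Eisenstein series is due to Kubota and Kazhdan–Patterson [KP]. Local calculations related to Lemma 2.1 appear in [GSS]. The new step is to expand in a basis $L_\nu$ that the functional equation permutes up to scalars, so that the induction applies to all reflections at once. This basis is suggested by the simple modules of the small quantum $\mathfrak{sl}_2$; compare [BFS].

## 2. Local theory in rank one

Fix $v\notin S$ and evaluate at level $\deg v$. Put $\psi(y)=\psi_0(\operatorname{Tr}\operatorname{Res}_v(y\omega))$ and $\sigma=\varepsilon^b$, so that $\sigma^N=1$.

Let $\tilde A$ be the $i$th factor of $\mathcal T$, with $[y][z]=(y,z)^b[yz]$. It has the involution $[z]^w=[1/z]$. A genuine function $W$ on $\tilde A_v$ has *type* $\nu$ if $W(a[u])=\chi^\nu(u)W(a)$ for units $u$. Given its type, we identify $W$ with the series $\sum_k W([\pi^k])X^k$.

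The translation $\tau_jW(a)=W(a[\pi^j]^{-1})$ lowers the type by $2bj$ and sends $X^k$ to $\sigma^{jk}X^{k+j}$.

Let $\delta_\nu$ have type $\nu$ and series $1$. For typical $\nu$ put $V_\nu=L_\nu=\delta_\nu$. Otherwise, with $m=m(\nu)$, define functions of type $\nu$ by
$$V_\nu=1+q^{-1}G(b(m+1))X^{m+1},\qquad L_\nu=\frac{V_\nu}{1-q^{-1}X^N}.$$
Thus $L_\nu=\delta_\nu$ whenever $m=N-1$. For $m<N-1$, the identity $G(\mu)G(-\mu)=\varepsilon^\mu q$ for $\mu\ne0$ gives
$$\delta_\nu=L_\nu-q^{-1}G(b(m+1))\,\tau_{m+1}L_{\nu+2b(m+1)}.\tag{2.1}$$
Let $L_\nu^*$ be obtained by applying $*$ to the coefficients in $\Lambda$.

Every Laurent series of type $\lambda$ has a unique expansion in the $\tau_jL_{\lambda+2bj}$, and also one in the $\tau_jL^*_{\lambda+2bj}$. Call it *finite* if the first expansion is finite.

Put $\nu'=-\nu-2bm(\nu)$, so that $m(\nu')=m(\nu)$. On finite functions define
$$R(\tau_jL_\nu)=\theta(\nu)\,\tau_{-j}\tau_{-m(\nu)}L_{\nu'}.$$
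Define $R^*$ in the same way on the starred basis. Up to scalars of modulus one, $R$ maps the basis of type $\lambda$ bijectively to that of type $-\lambda$. It turns right translation by $a$ into right translation by $a^w$. So does the following operator on compactly supported functions:
$$\mathcal FV(a)=\int V([z]^{-1}a^w)\psi(z)\frac{dz}{|z|}.$$

**Lemma 2.1.** *For typical $\nu$, $\mathcal FV_\nu=q^{-1}G(b-\nu)\tau_1V_{\nu'}$. Otherwise*
$$(1-\tau_{-N})\mathcal FV_\nu=(1-q^{-1}\tau_{-N})\tau_{-m}V_\nu.$$

*Proof.* We have $\mathcal F\delta_\nu([\pi^{-k}])=\int_{O^\times}\chi(u)^{-\nu-bk}\psi(\pi^ku)\,du$. Hence
$$\mathcal F\delta_\nu=q^{-1}G(b-\nu)X+(1-q^{-1})\sum_{k\ge0,\ \nu+bk=0}X^{-k}.$$
This proves the typical case.

Otherwise put $g=q^{-1}G(b(m+1))$ and $Y=X^{-N}$, so that $V_\nu=\delta_\nu+g\tau_{m+1}\delta_{\nu+2b(m+1)}$. If $m<N-1$, then
$$\mathcal FV_\nu=gX+q^{-1}X^{-m}+(1-q^{-1})\frac{X^{-m}+gXY}{1-Y}=\frac{1-Y/q}{1-Y}(X^{-m}+gX).$$
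If $m=N-1$, then $V_\nu=(1-q^{-1}\tau_N)\delta_\nu$ and $\mathcal F\delta_\nu=(X^{-m}+gX)/(1-Y)$, with the same result. ∎

## 3. The global functional equation in rank one

Define $\psi$ by the same formula at every place. Use self-dual additive measures, and multiplicative measures giving the units volume one.

Let $\varphi$ be a smooth antigenuine function on $K^\times\backslash\tilde A_{\mathbb A}$. Assume $\varphi(a[z^N])=\eta(z)\varphi(a)$ for a Hecke character $\eta$ of finite order. Write $\zeta^S(\eta,X)$ for its partial $L$-function in the variable $X=q^{-s}$, and $\gamma_S(\eta,X)$ for the product of Tate's gamma factors over $S$. Put
$$\Gamma(x)\varphi(a)=\gamma_S(\eta,x^N)\int_{K_S^\times}\varphi(a[z])\psi(z)x^{\deg z}\frac{dz}{|z|}.\tag{3.1}$$
We integrate separately over the sets $v(z)=k$. These integrals vanish for $k\ll0$ and form geometric progressions for $k\gg0$. So (3.1) is a finite $\mathbb C(x)$-linear combination of right translates of $\varphi$.

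**Proposition 3.1.** *Let $W=\bigotimes_{v\notin S}W_v$, with every $W_v$ finite and almost all equal to $L_0$. Then*
$$D(W,\varphi,x)=\int_{\mathbb A^{S,\times}}W(a)\varphi(a)x^{\deg a}\,da$$
*is rational, and*
$$D(W,\varphi,x)=D\big(RW,(\Gamma(x)\varphi)^w,1/x\big).$$
*Its poles in $0<|x|\le1$ are simple. They occur only if $\eta=c^{\deg}$ for a constant $c$, at points where $cx^N\in\{1,q^{-1}\}$.*

*Proof.* **The cover.** Use the metaplectic cover of $SL_2(\mathbb A)$ with Steinberg symbol $(y,z)^b$ [Ma, KP]. It contains $\tilde A$, with $[z]$ above $\operatorname{diag}(z,1/z)$. It splits compatibly over $SL_2(K)$, the groups $SL_2(O_v)$ and the upper unipotent group $U=\{n(y)\}$. The standard lift $w$ of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ satisfies
$$w^{-1}aw=a^w,\qquad w^{-1}n(y)w=n(-1/y)\,[1/y]\,w\,n(-1/y).\tag{3.2}$$

**Local facts.** Let $\phi$ be a smooth antigenuine function on the local group, left $U$-invariant and compactly supported modulo $U$. Put
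$$W_\phi(a)=|a|\int\phi(a^{-1}wn(y))\psi(y)\,dy,\qquad I\phi(g)=\int\phi(w^{-1}n(y)g)\,dy,$$
and $Y\phi(g)=q_v^{-N}\phi([\pi^{-N}]g)$. Then $W_{Y\phi}=\tau_{-N}W_\phi$.

(a) *Every smooth compactly supported genuine $V$ equals $W_\phi$ for some $\phi$ with $W_{I\phi}=\mathcal FV$.* Take $\phi$ supported on the big cell, with $\phi(a^{-1}wn(y))=|a|^{-1}V(a)\phi_1(y)$ and $\int\phi_1\psi=1$. By (3.2),
$$W_{I\phi}(a)=|a|^{-1}\iint\phi\big((a^w)^{-1}[1/y']\,w\,n(y-1/y')\big)\psi(y)\,dy\,dy'.$$
The integrand has compact support. Substituting $z=1/y'$ gives $\mathcal FV(a)$.

(b) *$(1-Y)I\phi$ has compact support modulo $U$.* Let $k$ lie above $SL_2(O_v)$. The bottom row of $w^{-1}n(y)[z]$ is $(z,y/z)$, so $I\phi([z]k)=0$ for large $|z|$. For small $|z|$, only $|y|\asymp|z|$ contributes, and by (3.2) the integrand is $\phi([1/y][z]k)$. Hence $I\phi([\pi^Nz]k)=q_v^{-N}I\phi([z]k)$ for small $|z|$.

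(c) *For $v\notin S$, let $\phi^0$ be supported on $\mu_nU\,SL_2(O_v)$ and equal to $1$ on $SL_2(O_v)$. Then $W_{\phi^0}=V_0$ and $(1-Y)I\phi^0=(1-q_v^{-1}Y)\phi^0$.* Both $W_{\phi^0}$ and $I\phi^0$ equal $1$ at the identity and vanish at $[\pi^k]$ for $k<0$. For $k>0$, (3.2) gives
$$W_{\phi^0}([\pi^k])=\int_{O^\times}\chi_v^{bk}(u)\psi(u\pi^{-k})\,du,\qquad I\phi^0([\pi^k])=(1-q_v^{-1})q_v^{-k}\,1_{N\mid k}.$$

**Reduction.** By linearity take $W_v=\tau_{j_v}L_{\nu_v}$. Both sides vanish unless $\eta_v=\chi_v^{-N\nu_v}$ on $O_v^\times$ for all $v\notin S$, so assume this. Then $\eta_v$ is ramified exactly when $\nu_v$ is typical. With $V_v=\tau_{j_v}V_{\nu_v}$ we get
$$D(W,\varphi,x)=\zeta^S(\eta,x^N/q)\,D(V,\varphi,x).\tag{3.3}$$

For $v\in S$, let $V_v$ be an approximate identity, supported above a small open subgroup fixing $\varphi$. Take a finite set $S'\supset S$ outside which $V_v=V_0$. Choose $\phi_v$ by (a) for $v\in S'$, and $\phi_v=\phi^0$ elsewhere. Then
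$$\Phi_x(g)=\int_{\mathbb A^\times}|a|\,\phi(a^{-1}g)\varphi(a)x^{\deg a}\,da$$
is a holomorphic family of principal series sections, with unitary axis $|x|=1$.

**Eisenstein series.** We use the following results of [MW, IV.1.8–IV.1.12], which cover finite central extensions over function fields. The Eisenstein series $E(\Phi_x)$ converges for small $|x|$ and is rational in $x$. It satisfies $E(\Phi_x)=E(I\Phi_x)$ and is holomorphic on $|x|=1$. Its poles are bounded in order by those of its constant term $\Phi_x+I\Phi_x$.

Unfolding gives
$$\int_{K\backslash\mathbb A}E(\Phi_x)(n(y))\psi(y)\,dy=D(V,\varphi,x).$$
The section $I\Phi_x$ is given by the same integral as $\Phi_x$, with $(\phi,\varphi,x)$ replaced by $(I\phi,\varphi^w,1/x)$. In that integral the operator $Y$ at $v$ acts by the scalar $\xi_v=\eta_v(\pi)x^{N\deg v}$. By (b) and (c),
$$I\Phi_x=\frac{\zeta^{S'}(\eta,x^N)}{\zeta^{S'}(\eta,x^N/q)}\prod_{v\in S'}(1-\xi_v)^{-1}\,\Phi'_{1/x},$$
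where $\Phi'$ comes from compactly supported data. Together with (3.3), this proves rationality and the assertion about poles.

Now unfold the Fourier coefficient of $E(\Phi'_{1/x})$, and use (a), (c) and Lemma 2.1.

- The places in $S$ give the integral in (3.1).
- Each atypical place gives $\frac{1-\xi_v/q_v}{1-\xi_v}\,\tau_{-j_v}\tau_{-m(\nu_v)}V_{\nu_v}$. These scalars multiply to $\zeta^S(\eta,x^N)/\zeta^S(\eta,x^N/q)$.
- Each typical place gives $q_v^{-1}G(b-\nu_v)_{\deg v}\,\tau_{-j_v}\tau_1V_{\nu_v'}$.

Finally apply Tate's functional equation
$$\zeta^S(\eta,x^N)=\gamma_S(\eta,x^N)\prod_{\nu_v\text{ typical}}\big(\xi_vG(N\nu_v)_{\deg v}\big)\ \zeta^S(\eta^{-1},x^{-N}/q).$$
The two Gauss sums at a typical place combine to $\theta(\nu_v)$, and $\xi_v$ turns $\tau_1$ into $\tau_{1-N}$. Using (3.3) on both sides gives the stated identity. ∎

## 4. Rank one over $\mathbb F_q(T)$

Take $K=\mathbb F_q(T)$, $\omega=dT$ and $S=\{\infty\}$. For a monic rational function $f$, let $[f]$ now denote its image at the finite places. Reciprocity gives
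$$\prod_P(f,g)_P=\varepsilon^{\deg f\deg g}.\tag{4.1}$$

Let $W=\bigotimes W_P$, where $W_P$ is a Laurent series of type $\lambda_P$ and almost all $W_P$ equal $L_0$. Put
$$D(W)=\sum_{f\text{ monic}}W([f])x^{\deg f},$$
regarded as a Laurent series of type $\lambda=\sum\lambda_P\deg P$. By (4.1), right translation of $W$ by $[g]^{-1}$ applies $\tau_{\deg g}$ to $D(W)$.

Write $|f|=q^{\deg f}$, and let $\operatorname{res}$ be the coefficient of $T^{-1}$ at infinity. Put
$$g(F,f)=\sum_{y\bmod f}(y/f)^b\psi_0(\operatorname{res}(yF/f)).$$
If $W_P=L_{-bm_P}$ with $0\le m_P<N$, and $F=\prod P^{m_P}$, then for monic polynomials $f$,
$$W([f])=\sigma^{\deg F\deg f}\,|f|^{-1}\sum_{u^N\mid f}|u|^{N-1}g(F,f/u^N).\tag{4.2}$$

To see this, note that the sum over $u$ expands the denominators of the $L_\nu$. For the numerators write $f=P^kf_P$ and $F=P^mF_P$. The standard evaluations [S, Lemmas 2.6–2.8] give
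$$|f|^{-1}g(F,f)=\prod_P(f_P/P)^{bk}(F_P/P)^{-bk}V_{-bm}([P^k]).$$
On the other hand, $V_{-bm}([f])=(f_P/P)^{b(k-m)}V_{-bm}([P^k])$. Nonzero terms have $k\in\{0,m+1\}$, so $mk$ is even. The two products therefore differ by $\prod_P(F,f)_P^b$, and (4.1) applies.

**Lemma 4.1.** *If $W_T=\sum p_j\tau_jL_{\lambda+2bj}$ and $W_P=L_0$ for $P\ne T$, then $D(W)=\sum p_j\tau_jL^*_{\lambda+2bj}$. The same holds at any linear prime.*

*Proof.* Both sides commute with the $\tau_j$, so it suffices to treat $W_T=\delta_\nu$. Put $Y=x^N$. By (2.1), we must show that $D(W)=1$ if $m=N-1$, and that otherwise
$$D(W)=\frac{1-Y+(1-q^{-1})G(b(m+1))x^{m+1}}{1-qY}.$$
By (4.2) with $F=1$,
$$D(W)=z\sum_{f(0)\ne0}\chi^\nu(f(0))\,g(1,f)\,(x/q)^{\deg f},$$
where $z=1$ for typical $\nu$ and $z=(1-Y/q)/(1-Y)$ otherwise.

Fix $k=\deg f\ge1$. In $g(1,f)$ write $y=cy_1$, with $y_1$ monic of degree $l<k$. By reciprocity, the sum over $f$ is a complete character sum modulo $Ty_1$. It vanishes unless $\nu$ is atypical and $y_1=T^mu^N$. In that case it equals $\sigma^{kl}q^k\prod_{P\mid Tu}(1-|P|^{-1})$.

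The sum over $c$ is $G(bk)$ if $l=k-1$, and $(q-1)1_{N\mid k}$ otherwise. In every surviving term $\sigma^{kl}=1$. An Euler product gives
$$z\sum_uY^{\deg u}\prod_{P\mid Tu}(1-|P|^{-1})=\frac{1-q^{-1}}{1-qY}.$$
So in the atypical case
$$D(W)=\frac{1-Y/q}{1-Y}+\frac{1-q^{-1}}{1-qY}\Big(G(b(m+1))x^{m+1}+\frac{(q-1)Y^a}{1-Y}\Big),$$
with $a=1$ if $m<N-1$ and $a=2$ if $m=N-1$. This simplifies to the required values. ∎

The next lemma is essentially the description of poles in [Ho, P]. We give an elementary proof.

**Lemma 4.2.** *If every $W_P$ is finite and of atypical type, then $(1-qx^N)D(W)$ is a Laurent polynomial.*

*Proof.* By linearity and translation we may assume (4.2). Put
$$e(y,f)=\sum_{u^N\mid\gcd(y,f)}|u|^{N-1}\Big(\frac{y/u^N}{f/u^N}\Big)^b.$$
For a ball $\Omega\subset K_\infty$, let $A_k(\Omega)$ be the sum of $e(y,f)$ over monic $f$ of degree $k$ and polynomials $y$ with $y/f\in\Omega$. The function $z\mapsto\psi_0(\operatorname{res}(Fz))$ is locally constant. So it suffices to prove $A_{k+N}(\Omega)=q^{N+1}A_k(\Omega)$ for large $k$. Translating $\Omega$ by a polynomial does not change $A_k$.

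Suppose first that $\Omega=\{\deg z<t\}$. By [S, Proposition 4.1 and its proof], the sum of $e(y,f)$ over monic polynomials of degrees $l,k$ is $q^{\max(k,l)+\min(k,l)/N}$ if $N\mid\min(k,l)$, and zero otherwise. Sum over leading coefficients and include $y=0$. We get $A_k=0$ unless $N\mid k$. For large $k$ divisible by $N$,
$$A_k=q^{k+\lceil(k+t)/N\rceil}\quad(t\le0),\qquad A_k=q^{k+t+k/N}\quad(t\ge0).$$
The recurrence follows.

If $\Omega$ contains no polynomial, translate it so that all its elements have the same leading term $cT^{-l}$, with $l\ge1$. Reciprocity gives
$$A_k(\Omega)=\chi(c)^{bk}\sigma^{k(k-l)}A_{k-l}(c/\Omega).$$
The factor is $N$-periodic in $k$, and $c/\Omega$ is a ball of radius $q^{2l}$ times that of $\Omega$. After finitely many steps we reach a ball containing a polynomial. ∎

**Proposition 4.3.** *If every $W_P$ is finite, then $D(W)$ has a finite expansion in the starred basis, and $D(RW)=R^*D(W)$.*

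*Proof.* Use the decomposition
$$\mathbb A^\times=K^\times\times T_\infty^{\mathbb Z}\times\Big((1+\mathfrak p_\infty)\prod_PO_P^\times\Big).$$
Let $\varphi$ be the antigenuine function whose value on the ordered product of the three lifts is $\prod_P\chi_P(u_P)^{-\lambda_P}$, where $u$ is the third component. It satisfies the hypotheses of §3, and $D(W,\varphi,x)=D(W)$.

The restriction of $\varphi$ to $\tilde A_\infty$ depends only on $\lambda$. By left $K^\times$-invariance, $(\Gamma(x)\varphi)^w([f])$ depends only on $\lambda$ and $\deg f\bmod N$. So Proposition 3.1 gives
$$D(W)=Q_\lambda D(RW),$$
where $Q_\lambda$ is a linear operator on $\mathbb C(x)$ that depends only on $\lambda$ and satisfies $Q_\lambda(p(x^N)F)=p(x^{-N})Q_\lambda F$.

Put $F_j=\tau_jL^*_{\lambda+2bj}$. Applying this identity to the functions in Lemma 4.1 gives $Q_\lambda R^*F_j=F_j$.

We have $F_{j+N}=x^NF_j$. By the starred form of (2.1), every monomial is a finite combination of the $F_j$. Thus $F_0,\dots,F_{N-1}$ is a basis of $\mathbb C(x)$ over $\mathbb C(x^N)$. Moreover, the coordinates of a function can have poles in $\mathbb C^\times$ only at $N$th powers of its poles. The same holds for the $R^*F_j$. We may therefore write
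$$D(RW)=\sum_{j=0}^{N-1}p_j(x^{-N})R^*F_j,\qquad D(W)=\sum_{j=0}^{N-1}p_j(x^N)F_j.$$

If some $\lambda_P$ is typical, then $\eta$ is ramified, and the poles of both series in $\mathbb C^\times$ lie in $|x|>1$ by Proposition 3.1. Otherwise they lie in $|x|<1$ by Lemma 4.2. A pole $Y_0\in\mathbb C^\times$ of $p_j$ would thus have $Y_0$ and $1/Y_0$ strictly on the same side of the unit circle. This is impossible, so each $p_j$ is a Laurent polynomial. ∎

## 5. Proof of Theorem A

For monic tuples over $\mathbb F_q[T]$ we claim that
$$H([f])=\rho(\deg f)\,a_M(f),\qquad\text{and hence}\qquad\sum_{\deg f=d}H([f])=h(d)^*.\tag{5.1}$$
Both sides of the first identity are twisted multiplicative, with factor $\prod_{j,k}(f_j/g_k)^{B_{jk}}(g_j/f_k)^{B_{jk}}$. At $f=P^d$, with $e=\deg P$, the left side is $(P'/P)^{B(d,d)}h(d)_e$. The right side is $(P'/P)^{\sum B_{jj}d_j}h(d)_e$, by Pellet's formula
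$$(P'/P)^{n/2}=(-1)^{e-1}\varepsilon^{\frac n2\binom e2}.$$
These agree because $J(d)=0$ unless $B(d,d)=\sum B_{jj}d_j$ [S, Lemmas 2.14 and 3.3]. The second identity is then axiom 4.

Call $A\in\Lambda$ *small* if all its $\alpha$ have $|\alpha|<q^{-1/2}$. Comparing absolute values shows that
$$A\text{ small and }A^*=qA\quad\Longrightarrow\quad A=0.\tag{5.2}$$
By axiom 5, $h(d)$ is small for $|d|\ge2$. So is $c(d)$, provided also $d\notin\mathbb Ze_i$.

The reflection gives an isomorphism $s:\mathcal T\to\mathcal T'$, replacing $t_i$ by $t_i^{-1}\prod_{j\ne i}t_j^{m_j}$. It restricts to $a\mapsto a^w$ on $\tilde A$. For $t$ supported away from $S$, put
$$W_t(a)=H(at),\qquad W'_t(a)=\kappa^{-\deg t}H'(a\,s(t)).$$
Locally, $W_{[\pi^d]}$ has type $\nu(d)$ and coefficients $\varepsilon^{kB(d,e_i)}h(d+ke_i)$. By (2.1), **$c(d)$ is the coefficient of $L_{\nu(d)}$ in $W_{[\pi^d]}$.**

**Proposition 5.1.** *At every place outside $S$, $W_t$ is finite and $W'_t=RW_t$.*

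This implies Theorem A. Indeed,
$$[\pi^{-m}][\pi^{sd}]=\varepsilon^{mB(d,e_i)}[\pi^{sd-me_i}],$$
so comparing the coefficients of $\tau_{-m}L_{\nu(d)'}$ gives (6).

*Proof.* The statement is unchanged when $t$ is multiplied on the left by an element of $\tilde A$ or on the right by a unit. So take $t=[\pi^d]$ with $d\in\mathbb N^r$ and $d_i=0$. Let $w_d,w'_d$ be the two series, with coefficients in $\Lambda$. They do not depend on $K$, so we may work over $\mathbb F_q(T)$. We induct on $|d|$, at all levels at once.

By (4.1), the map $[f]\mapsto[\pi^{\deg f}]$ on monic tuples respects the group laws. Hence (5.1) gives
$$\sum_{\deg f=d}D(W_{[f]})=w_d^*,\qquad\sum_{\deg f=d}D(W'_{[f]})=(w_d')^*.\tag{5.3}$$

**Case $d=0$.** The coefficients of $w_0$ and $L_0$ agree in degrees $0$ and $1$. Suppose they agree below $k\ge2$, and let $A$ be their difference in degree $k$. It is small. Compare (5.3) with $D(\bigotimes L_0)=L_0^*$ from Lemma 4.1. In degree $k$ only the $q$ polynomials $(T-\alpha)^k$ contribute to the difference. So $A^*=qA$, and $A=0$ by (5.2). Thus $w_0=L_0$, and likewise $w'_0=L_0=RL_0$.

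For $d\ne0$ put $\lambda=\nu(d)$ and expand, possibly infinitely,
$$w_d=\sum_jp_j\,\tau_jL_{\lambda+2bj},\qquad w'_d=\sum_jp'_j\,R\tau_jL_{\lambda+2bj}.$$
Here $p_j$ is $c(d+je_i)$ times a power of $\varepsilon$. Similarly, $p'_j$ is a value of $c'$ on $d+\mathbb Ze_i$, times a factor of modulus one.

**Case $d=e_k$.** Each of the $q$ tuples in (5.3) involves a single linear prime. Lemma 4.1 gives $p_j^*=qp_j$. For $j\ge1$ the element $p_j$ is small, so it vanishes. Hence $w_d=\gamma_kL_\lambda$. The same argument for $B'$, where $M'_{ik}=\lambda'$, gives
$$w'_d=\kappa_k^{-1}\varepsilon^{m_kB_{ki}}\gamma'_k\,\tau_{-m_k}L_{\lambda'}.$$
This equals $Rw_d$ by the definition of $\kappa_k$.

**Case $|d|\ge2$.** All $p_j$ and $p'_j$ are small. In (5.3), take the coefficient of $F_j=\tau_jL^*_{\lambda+2bj}$ in the first identity, and subtract the coefficient of $R^*F_j$ in the second. The right sides give $(p_j-p'_j)^*$.

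If $f$ is not of the form $(T-\alpha)^d$, then $|v_P(f)|<|d|$ for every $P$. By induction $W'_{[f]}=RW_{[f]}$, so $f$ contributes zero by Proposition 4.3. Each of the remaining $q$ tuples contributes $p_j-p'_j$, by Lemma 4.1.

Therefore $(p_j-p'_j)^*=q(p_j-p'_j)$, and $p_j=p'_j$ by (5.2). Since $p_j=0$ for $j<0$ and $p'_j=0$ for $j\gg0$, the expansions are finite. ∎

## 6. Proof of Theorem B

Decompose $\varphi$ under right translation by the elements $[z^N]\in\tilde A$ with $z\in K_S^\times$. This group acts through a finite abelian quotient, so we may assume that it acts by a character $\eta_S$. Formula (3.1) then defines $\Gamma(x_i)\varphi$ on $\mathcal T$, as a finite $\mathbb C(x_i)$-combination of automorphic functions.

For $t$ supported away from $S$, put $\varphi_t(a)=\varphi(at)$. This is a finite sum of functions as in §3. Their characters $\eta$ satisfy $\eta^{n_0}=1$ and have $S$-component $\eta_S$. Since $t$ commutes with $\tilde A_S$, we have $\Gamma(\varphi_t)=(\Gamma\varphi)_t$.

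Sum over the classes $t$ with $t_i=1$. Propositions 3.1 and 5.1 give
$$\begin{aligned}Z_B(\varphi,x)&=\sum_tx^{\deg t}D(W_t,\varphi_t,x_i)\\&=\sum_tx^{\deg t}D\big(W'_t,((\Gamma(x_i)\varphi)_t)^w,1/x_i\big)\\&=Z_{B'}\big((\Gamma(x_i)\varphi)\circ s^{-1},x'\big).\end{aligned}$$
The last step uses $a\,s(t)=s(a^wt)$. Only finitely many $t$ contribute to each monomial in the $x_j$, $j\ne i$.

By Proposition 3.1, $P_0(x)=(1-x^{Nn_0})(1-q^{n_0}x^{Nn_0})$ clears the poles in $0<|x|\le1$ of all these one-variable series. By the functional equation, $P_0(x_i)P_0(1/x_i)$ times a denominator of $\Gamma(x_i)\varphi$ clears all poles in $\mathbb C^\times$, for every $t$. ∎

## 7. Proof of Theorem C

Regard $h_E$ as a function on $\mathbb Z^r$ supported on $\mathbb NE$. Let $C_E$ be the cone of real linear forms that are nonnegative on $E$. Reflecting in $\beta\in E$ gives a cone that shares with $C_E$ its facet in $\beta^\perp$.

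Assume first that there are finitely many roots. Let $E_0$ be the standard basis, and take $\ell_0$ in the interior of $C_{E_0}$. Choose $\ell_1$ near $-\ell_0$ so that the segment $[\ell_0,\ell_1]$ crosses the root hyperplanes one at a time. Following it gives successive reflections $E_0,\dots,E_k$, in positive roots $\beta_1,\dots,\beta_k$, with $\ell_1\in C_{E_k}$.

**Part (i).** Clear denominators in Theorem B. This gives an identity of formal series, expressing a nonzero polynomial in $x_i$ times $Z_B(\varphi,x)$ as a Laurent polynomial combination of series for $B'$.

Iterating, a nonzero Laurent polynomial times $Z_B(\varphi,x)$ is supported in a translate of $\mathbb NE_0$ and also in a translate of $\mathbb NE_k$. The intersection is finite, because $\ell_1$ is negative on $E_0$ and nonnegative on $E_k$. This proves (i), and in particular that $Z_M$ is rational.

**Part (iv).** Let $\mathcal V_B$ be the $\Lambda[x^{\pm1}]$-module spanned by the series $\sum_{d\equiv d_0\bmod n}h(d)x^d$. Define $\mathcal V_{B'}$ likewise, in the variables $x'$.

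The series $(1-q^{-n/N}X^n)L_\nu$ is a polynomial. So $h(d)-q^{-n/N}h(d-ne_i)$ is a combination of finitely many shifts of $c$, with $n$-periodic coefficients. By (6) and the definition of $c'$, and then symmetrically,
$$(1-q^{-n/N}x_i^{n})\mathcal V_B\subset\mathcal V_{B'},\qquad(1-q^{-n/N}x_i^{-n})\mathcal V_{B'}\subset\mathcal V_B.\tag{7.1}$$
The support argument above now shows that
$$\prod_{j=1}^k\big(1-\{z_j\}x^{n\beta_j}\big)\sum_dh(d)x^d$$
is a polynomial, for some $z_j$ with $|z_j|=q^{-n/N_{\beta_j}}$. Expanding the geometric series, every $\alpha$ in $h(d)$ is $O(q^{-\delta|d|})$. This is (iv).

**Parts (ii) and (iii).** We show that a solution $(u_E)$ of (6), with values in any module over its coefficients, vanishes if it is supported on the cones $\mathbb NE$ and $u_{E_0}(0)=0$.

Let $E'$ be the reflection of $E$ in $\beta$. On each line parallel to $\beta$, the passage from $u$ to $c$ is unitriangular. In the present coordinates, (6) moves each point of the support of $c$ by a nonnegative multiple of $\beta$. So $u_E$ and $u_{E'}$ are nonzero on the same lines. On such a line, let $p$ be the lowest support point of $u_E$ and $p'$ the highest support point of $u_{E'}$. Then $p'\in p+\mathbb N\beta$.

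Suppose the solution is nonzero, so that every $u_E$ is nonzero. For $\ell\in C_E$ put $\mu(\ell)=\min\ell(\operatorname{supp}u_E)\ge0$. By Dickson's lemma, finitely many lines suffice to compute these minima for $E$ and $E'$. On $C_E\cup C_{E'}$, the function $\mu$ is therefore the minimum of finitely many linear functions $\ell(p)$ and $\ell(p')$.

Hence $\mu$ is locally concave, and so concave, along $[\ell_0,\ell_1]$. There are finitely many $E$, so for some constant $C'$,
$$0\le\mu(\ell_0)\le2\mu\big(\tfrac12(\ell_0+\ell_1)\big)\le C'\|\ell_0+\ell_1\|.$$
Letting $\ell_1\to-\ell_0$ gives $\mu(\ell_0)=0$. Thus $u_{E_0}(0)\ne0$, a contradiction.

Applying this to the difference of two complex solutions proves (ii). For (iii), let $\Lambda_0\subset\Lambda$ be generated by $\varepsilon$, $q^{\pm1}$ and the $G(\nu)^{\pm1}$. Apply the same statement to the images of the $h_E$ in $\Lambda/\Lambda_0$. It gives $h(d)\in\Lambda_0$, hence $J(d)\in\Lambda_0$.

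**Rationality implies finitely many roots.** Apply $*$ to the modules in (7.1) and evaluate at level 1. If $Z_M$ is rational, then so are its subseries defined by congruence conditions. So one nonzero polynomial $Q$ multiplies all of the resulting module $\mathcal V_B^*$ into Laurent polynomials.

Given a root $\beta$, choose a shortest sequence of reflections leading to a basis $E$ that contains $\pm\beta$. Replacing $\beta$ by $-\beta$ if necessary, assume $\beta\in E$. The roots $\beta_j$ used along the way are primitive and differ from $\pm\beta$, so they are not parallel to $\beta$. By (7.1), there are nonzero one-variable Laurent polynomials $P_j$ such that
$$Q\cdot\prod_jP_j(x^{\beta_j})\cdot Z_E$$
is a Laurent polynomial. Here $Z_E$ is $\sum h_E(d)^*x^d$, with the variables rescaled.

Choose $\ell$ positive on $E\setminus\{\beta\}$, with $\ker\ell\cap\mathbb Z^r=\mathbb Z\beta$, and take the terms of lowest $\ell$-degree. For each $P_j$ this is a monomial. For $Z_E$ it is a rescaled $L_0^*(x^\beta)$, which has infinitely many terms. So the lowest part of $Q$ is not a monomial.

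Hence $\beta$ is parallel to a difference of two exponents of $Q$. Only finitely many primitive vectors have this property. ∎
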